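\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}
\title{\bf Early dark energy from minimal warm inflation: thermal instability, its control by a relic bath and the Hubble tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The axion and thermal bath of minimal warm inflation (MWI) have been proposed as a dynamical early dark energy that raises the Hubble constant. The background and linear fluctuations of this system are studied analytically at strong dissipation, keeping the full $T^3$ dependence of the friction. The usual solution, in which the axion creates its own bath, is unstable. In the radiation era, adiabatic perturbations excite a subhorizon mode growing as $a^{73/7}$, whose amplitude is obtained in closed form. A relic bath limits this growth. If the comoving energy of the bath rises by a factor $Z$, the density contrast is at most an explicit multiple of $Z^{9/4}$ times the size of the metric potentials, uniformly in wavenumber and throughout the roll. Before the field has moved appreciably, the optimal exponent is $73/36$. At fixed acoustic angle and matter fraction, the Hubble constant obeys the sharp bound $H_0\le 67.36\,(1+\Delta N/7.447)^{1/2}$ km s$^{-1}$ Mpc$^{-1}$, where $\Delta N$ is the final dark radiation in neutrino units. With a thermal relic bath, MWI passes through a phase of negative pressure and reaches $H_0=73$ km s$^{-1}$ Mpc$^{-1}$ in this geometric sense, with small temperature fluctuations. A fit to the full CMB spectra is not claimed.
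\end{abstract}

\section{Introduction}

In warm inflation a rolling scalar field continuously heats a radiation bath \cite{berera}. Minimal warm inflation (MWI) \cite{mwi} realises this with an axion coupled to a Yang-Mills plasma. Operating at a later epoch, the same mechanism turns potential energy into dark radiation. It is therefore a candidate for early dark energy (EDE) \cite{poulin}, which shortens the sound horizon in order to reconcile the $Planck$ value $H_0=67.36\pm0.54$ \cite{planck} with the $SH0ES$ value $73.04\pm1.04$ \cite{shoes}. All values of $H_0$ are in km s$^{-1}$ Mpc$^{-1}$.

Ref.~\cite{source} argued that MWI with a quadratic potential acts as dynamical EDE. It obtained an equation of state $\omega\approx-0.002$ at strong dissipation and a fit with $H_0\approx71$. Its axion, however, finishes rolling at the end of inflation, long before the period that sets the sound horizon. Its fits for dissipation strengths $Q=3$ to $6$ have $\Omega_m\approx0.26$--$0.27$ and $\Omega_mh^3\approx0.096$, which places them along the usual degeneracy direction of $\Lambda$CDM \cite{planck}. It also notes that the EDE must have density fluctuations, but does not evolve them. Whether MWI supports a smooth EDE phase, and how far this can raise $H_0$, is thus left open.

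The closest earlier work is by Berghaus and Karwal. They introduced the dissipative axion as EDE and found its background to be insensitive to the initial temperature of the bath \cite{bk1}. They later included fluctuations for constant friction, and obtained $H_0=70.85^{+0.93}_{-0.80}$ with a $SH0ES$ prior \cite{bk2}. In that case the bath is smoothed by its source, and they expected the same for temperature dependent friction, which they did not solve. During inflation, on the other hand, such friction produces a growing mode, found by Graham and Moss \cite{gm} and studied for MWI by Mirbabayi and Gruzinov \cite{mg}. For late dark energy, Berghaus, Karwal, Miranda and Brinckmann \cite{der} observed numerically that this mode can invalidate linear theory. The present work determines its growth and amplitude in the EDE era, and proves a bound that keeps it under control.

The axion $\Phi$ has potential and dissipation coefficient
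\begin{equation}
V=\tfrac12m^2\Phi^2,\qquad \gamma\propto\frac{\alpha^5T^3}{f^2},\qquad Q=\frac{\gamma}{3H},
\end{equation}
where $\alpha$ is the gauge coupling and $f$ the decay constant. The bath is a perfect fluid with density $\rho\propto T^4$ and velocity $u^\mu$, and the field obeys $\Box\Phi-V'=\gamma u^\mu\partial_\mu\Phi$ \cite{bk2,mg}. Thermal noise, viscosity and the running of $\alpha$ are neglected. As in Ref.~\cite{bk1}, the axion is light and is not the inflaton itself.

The strong dissipation limit is defined by $\Phi\to\sigma\Phi$, $m\to m/\sigma$, $\gamma\to\gamma/\sigma^2$ with $\sigma\to0$. This sends $Q\to\infty$ at fixed $V$ and $V'^2/\gamma$, while $\Box\Phi$ and the kinetic and gradient energies drop out at relative order $\sigma^2$. What remains is
\begin{equation}\label{model}
u^\mu\partial_\mu V=-J,\qquad J=\frac{V'^2}{\gamma},\qquad
\nabla_\mu\Big[\tfrac43\rho\,u^\mu u^\nu+\big(\tfrac13\rho-V\big)g^{\mu\nu}\Big]=0 .
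\end{equation}
Section~\ref{main} works out the consequences of Eq.~(\ref{model}) for adiabatic initial conditions, and section~\ref{conc} gives the conclusions. All numbers are evaluations of analytic formulae.

\section{Dynamical early dark energy from MWI}\label{main}

Two kinds of history must be distinguished. In a \emph{cold start} the axion creates the whole bath. With a \emph{relic bath}, some dark radiation is present from the beginning. Section~\ref{bg} gives the background and section~\ref{fl} the fluctuation equations. Section~\ref{cold} solves the cold start, section~\ref{relic} bounds the fluctuations with a relic bath, and section~\ref{ht} applies the results to $H_0$. The main results are Eqs.~(\ref{growth}), (\ref{bound}) and (\ref{sharp}), together with their use in Eq.~(\ref{H0}).

\subsection{Equation of state}\label{bg}

Let $N=\ln a$, let a subscript $N$ denote $d/dN$, and define
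\begin{equation}
p=\frac{J}{H\rho},\qquad \ell=\frac{2V''}{\gamma H}=\frac{2m^2}{3QH^2},\qquad \epsilon=-(\ln H)_N .
\end{equation}
Eq.~(\ref{model}) gives $(\ln a^4\rho)_N=p$ and $(\ln V)_N=-\ell$. Thus $p$ is the heating rate of the bath and $\ell$ is the decay rate of the potential, both per e-fold. Since $p\propto V\rho^{-7/4}/H$ and $\ell\propto\rho^{-3/4}/H$,
\begin{equation}\label{pl}
(\ln p)_N=7+\epsilon-\ell-\tfrac74p,\qquad (\ln\ell)_N=3+\epsilon-\tfrac34p .
\end{equation}
Using $\rho/V=\ell/p$, the equation of state of the axion and bath together is
\begin{equation}\label{eos}
\omega=\frac{\rho/3-V}{\rho+V}=\frac{\ell-3p}{3(\ell+p)} .
\end{equation}

The dark sector is conveniently measured against the density $\rho_r\propto a^{-4}$ of photons and neutrinos:
\begin{equation}\label{F}
F=\frac{\rho+V}{\rho_r}=\frac{\Delta N}{7.447},\qquad F_N=\frac{4V}{\rho_r}\ge0 .
\end{equation}
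Here $7.447=\frac87(\frac{11}{4})^{4/3}+3.044$, so $\Delta N$ is the equivalent number of extra neutrino species. It rises from an initial value $\Delta N_i$ to a final value $\Delta N_f$.

It is assumed that $\Delta N_f\le2.48$ and that the cosmological constant is negligible while the axion rolls. Then $V\le\rho_r/3$, so the total pressure lies between zero and one third of the total density. This gives the first of the inequalities
\begin{equation}\label{range}
\tfrac32\le\epsilon\le2,\qquad 0<p\le\tfrac{36}{7}.
\end{equation}
The second holds initially by Eq.~(\ref{frozen}) below, and persists because $p_N\le0$ at $p=36/7$. It follows from Eq.~(\ref{pl}) that $\ell$ increases without bound. The potential is converted into radiation around the epoch $a_c$ at which $\ell=1$.

The early part of the radiation era, where one may set $\ell=0$ and $\epsilon=2$ in the evolution equations, will be called the \emph{frozen stage}. Let $Z$ be the ratio of $a^4\rho$ to its initial value. In this stage Eq.~(\ref{pl}) integrates to
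\begin{equation}\label{frozen}
p=\frac{36}{7}\,\frac{(a/a_1)^9}{1+(a/a_1)^9},\qquad Z=\big[1+(a/a_1)^9\big]^{4/7},
\end{equation}
where $a_1$ is the epoch at which heating overtakes the redshifting of the relic bath. The cold start is the limit $a_1\to0$. It has
\begin{equation}
p=\frac{36}{7},\qquad \rho\propto a^{8/7},\qquad Q\propto a^{20/7},\qquad 1+\omega\simeq\frac{14\,m^2}{81\,QH^2}.
\end{equation}
Every history with $a_1\ll a_c$ approaches this attractor, in agreement with Ref.~\cite{bk1}.

\subsection{Density fluctuations}\label{fl}

In this subsection and the next, $V$ is arbitrary and $\gamma\propto T^c$ with $c>0$. MWI has $c=3$. The metric is $ds^2=a^2[-(1+2\psi)d\eta^2+(1-2\chi)d\mathbf{x}^2]$. For a mode with wavenumber $k$ and velocity divergence $\theta$, define
\begin{equation}
\delta=\frac{\delta\rho}{\rho},\qquad y=\frac{\delta V}{\rho},\qquad v=\frac{4\theta}{\sqrt3\,k},\qquad \kappa=\frac{k}{\sqrt3\,aH}.
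\end{equation}
With $\delta J=H\ell\,\delta V-cJ\delta/4$, the linearisation of Eq.~(\ref{model}) is
\begin{align}
y_N&=(4-p-\ell)y+p\big(\tfrac c4\delta-\psi\big),\label{e1}\\
\delta_N&=-\big(1+\tfrac c4\big)p\,\delta+\ell y-\kappa v+p\psi+4\chi_N,\label{e2}\\
v_N&=-pv+\kappa(\delta-3y+4\psi).\label{e3}
\end{align}
The combination $\Pi=\delta-3y+4\psi$ measures the net force from pressure and gravity. In terms of it,
\begin{align}
y_N&=\big(4-p-\ell+\tfrac34cp\big)y+\tfrac14cp\,\Pi-(1+c)p\psi,\label{f1}\\
\Pi_N&=-(1+c)p\,\Pi+(4\ell-12-3cp)y-\kappa v+4(2+c)p\psi+4(\psi+\chi)_N,\label{f2}\\
v_N&=-pv+\kappa\Pi.\label{f3}
\end{align}
The terms containing $\kappa$ only rotate $(\Pi,v)$, so they cancel in the derivative of $\Pi^2+v^2$. This is what allows bounds that are uniform in $k$.

Deep inside the horizon the rotation is fast, and $y$ decouples from $(\Pi,v)$ at leading order in $1/\kappa$. Let $S\propto(aT)^3$ be the comoving entropy of the bath. Using $(\ln S)_N=3p/4$ and $(\ln V'^2)_N=-\ell$, the free solutions behave as
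\begin{equation}\label{wkb}
\text{sound waves: }\ |\delta|\propto S^{-2(2+c)/3},\qquad
\text{isobaric mode: }\ \delta\rho=3\,\delta V\propto V'^2S^{\,c}.
\end{equation}
During inflation $S\propto a^3$. Eq.~(\ref{wkb}) then reproduces the growth $a^{3c}$ of Ref.~\cite{gm} and, for $c=3$, the decay $a^{-10}$ of sound waves in Ref.~\cite{mg}.

The smoothing anticipated in Ref.~\cite{bk2} therefore applies to the sound waves but not to the third mode. That mode is a thermal instability of the type described by Field \cite{field}. In a hotter region the axion is slower, so $V$ stays higher. This lowers the pressure, and the region is compressed and heated further.

\subsection{Instability of the cold start}\label{cold}

Consider the frozen stage of a cold start, with $V'\neq0$. Here $\kappa=x\equiv k\eta/\sqrt3$ and $d/dN=D\equiv x\,d/dx$. The background equation $\rho^{c/4}(\rho_N+4\rho)\propto a^2$ gives $\rho\propto a^b$, with
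\begin{equation}
b=\frac{8}{4+c},\qquad p=4+b,\qquad \nu\equiv\tfrac34cp-b=\frac{3c^2+18c-8}{4+c}.
\end{equation}
The dark sector is subdominant in this stage. Neglecting neutrino anisotropic stress, the potentials are
\begin{equation}\label{j}
\psi=\chi=\psi_0\,j(x),\qquad j=\frac{3(\sin x-x\cos x)}{x^3},\qquad D(D+3)j=-x^2j .
\end{equation}

An upper bound comes first. For $E=\Pi^2+v^2+My^2$ with $M=12+48/(cp)$, the terms in $\Pi y$ cancel in Eqs.~(\ref{f1})--(\ref{f3}), leaving
\begin{equation}\label{Ecold}
D\sqrt E\le\nu\sqrt E+O(\psi_0/x)\qquad(x\ge1).
\end{equation}
The fluctuations therefore stay bounded if $\nu\le0$, that is, if $c\le c_*=(\sqrt{105}-9)/3\approx0.416$.

Now let $c>c_*$. Eq.~(\ref{Ecold}) shows that $y$, $\Pi$, $v$ and $Dy$ are $O(x^\nu)$, and that $D^2y=O(x^{\nu+1})$. The shifted variable $\tilde v=v+(12+3cp)y/x$ removes $y$ from Eq.~(\ref{f2}). The pair $(\Pi,\tilde v)$ is then a damped rotation with a source of order $x^{\nu-1}$, so
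\begin{equation}\label{iso}
\delta=3y+O(x^{\nu-1}).
\end{equation}
It remains to find the coefficient of $x^\nu$ and to show that it is not zero.

Eliminating $\delta$ and $v$ from Eqs.~(\ref{e1})--(\ref{e3}), and using $(1+c/4)p=6+c$ and Eq.~(\ref{j}), gives
\begin{align}
Ly&\equiv\big[P(D)+x^2(D-\nu)\big]y=p\,\psi_0\,R(D)j,\label{third}\\
P(z)&=(z+p-1)(z+6+c)(z+b),\nonumber\\
R(z)&=(z+p-1)\big[(c-1)z-p\big]+(c+1)z(z+3).\nonumber
\end{align}
The de Sitter analogue of $L$ appears in Ref.~\cite{gm}. Here it is driven by the metric, and the response can be found from a solution of the adjoint equation.

Let $g_1,\dots,g_4$ be independent positive variables with densities $g^{s_i-1}e^{-g}/\Gamma(s_i)$, where
\begin{equation}
s_1=\frac{p-1}{2},\qquad s_2=3+\frac c2,\qquad s_3=\frac b2,\qquad s_4=1+\frac\nu2 .
\end{equation}
Let $W(x)\,dx/x$ be the distribution of $x=2\sqrt{g_1g_2g_3/g_4}$, and write $\langle\cdot\rangle$ for averages over it. Its moments are
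\begin{equation}\label{mom}
\langle x^{2t}\rangle=4^t\,\frac{\Gamma(s_4-t)}{\Gamma(s_4)}\prod_{i=1}^3\frac{\Gamma(s_i+t)}{\Gamma(s_i)},\qquad -s_3<{\rm Re}\,t<s_4 .
\end{equation}
They satisfy $P(z)\langle x^z\rangle+(z-\nu)\langle x^{z+2}\rangle=0$, which is the Mellin transform of the adjoint equation $L^\dagger W=0$. The poles at $t=-s_3$ and $t=s_4$ give $W=O(x^b)$ at the origin and
\begin{equation}
W\simeq W_\infty x^{-\nu-2},\qquad W_\infty=\frac{2\cdot4^{s_4}}{\Gamma(s_4)}\prod_{i=1}^3\frac{\Gamma(s_i+s_4)}{\Gamma(s_i)}
\end{equation}
at infinity. These estimates may be differentiated, since Eq.~(\ref{mom}) decays exponentially in $|{\rm Im}\,t|$.

Multiply Eq.~(\ref{third}) by $W$ and integrate by parts with measure $dx/x$. The adiabatic solution is regular at the origin, so the only surviving boundary term is $x^2Wy$ at infinity. Hence
\begin{equation}\label{A}
\lim_{x\to\infty}\frac{y}{\psi_0x^\nu}=A=\frac{p\,\langle R(D)j\rangle}{W_\infty}.
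\end{equation}

The sign of $A$ can be fixed for every $c>c_*$. The same integration by parts applied to $j$ gives $\langle Lj\rangle=0$. By Eq.~(\ref{j}), $Lj=K(D)j$ with
\begin{equation}
K(z)=P(z)-z(z+3)(z-\nu-2).
\end{equation}
This is a quadratic with leading coefficient $K_2=p+c+b+\nu+4$. The polynomial $\tilde R=R-2cK/K_2$ is therefore linear, and
\begin{equation}
\langle R(D)j\rangle=\langle j\rangle\,\tilde R(\bar z),\qquad \bar z=\langle Dj\rangle/\langle j\rangle .
\end{equation}
Since $j={}_0F_1(;\frac52;-x^2/4)$, averaging over $g_3$ at fixed $w=g_1g_2/g_4$ turns $j$, $-Dj$ and $(D+b)j$ into
\begin{equation}
{}_1F_1\big(s_3;\tfrac52;-w\big),\qquad \tfrac45s_3w\,{}_1F_1\big(s_3+1;\tfrac72;-w\big),\qquad b\,{}_1F_1\big(s_3+1;\tfrac52;-w\big).
\end{equation}
All three are positive by Kummer's transformation, because $s_3<1$. Thus $\langle j\rangle>0$ and $-b<\bar z<0$. At the ends of this interval,
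\begin{align}
\tilde R(0)&=-p(p-1)-2cP(0)/K_2<0,\\
\tilde R(-b)&=-3(cb+4)+b(3-b)\Big[\frac{2c(b+\nu+2)}{K_2}-c-1\Big]<0 .
\end{align}
The last inequality holds because the square bracket is smaller than $c$ and $0<b<2$. Therefore $A<0$. For $c>0$, adiabatic fluctuations grow without bound if and only if $c>c_*$.

For MWI the average can be done in closed form. Here $(s_1,s_2,s_3,s_4)=(\frac{29}{14},\frac92,\frac47,\frac{87}{14})$ and $\tilde R(z)=-4(7651z+32625)/4067$. Averaging this time over $g_2$, at fixed $w=g_1g_3/g_4$, gives
\begin{equation}
j\to e^{-w}\big(1-\tfrac45w+\tfrac4{35}w^2\big),\qquad
Dj\to e^{-w}\big(-\tfrac{18}5w+\tfrac{72}{35}w^2-\tfrac8{35}w^3\big).
\end{equation}
A gamma integral over $g_1$ and a beta integral over $g_3/g_4$ then yield
\begin{equation}
\langle w^ne^{-w}\rangle=C\,\frac{(s_1)_n(s_3)_n}{(s_1+s_3+s_4)_n},\qquad
C=\frac{\Gamma(s_1+s_4)\Gamma(s_3+s_4)}{\Gamma(s_4)\Gamma(s_1+s_3+s_4)},
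\end{equation}
where $(s)_n$ is the rising factorial. It follows that $\langle j\rangle=0.90057\,C$ and $\langle Dj\rangle=-0.36092\,C$. Hence $\langle R(D)j\rangle=-rC$ with the rational number $r\approx26.181$. Eqs.~(\ref{iso}) and (\ref{A}) become
\begin{equation}\label{growth}
\boxed{\ \delta\simeq3A\,\psi_0\Big(\frac{k\eta}{\sqrt3}\Big)^{73/7},\qquad
A=-\frac{36\,r}{7}\,\frac{\Gamma(\frac{29}{14})\Gamma(\frac92)\Gamma(\frac47)}{2^{94/7}\,\Gamma(\frac{75}7)\Gamma(\frac{62}7)}\approx-4.1\times10^{-12}.\ }
\end{equation}

This asymptotic law also gives a statement at finite time. Integrating Eq.~(\ref{Ecold}) from $x$ to infinity shows that $\sqrt{E/M}\ge|A|\psi_0x^{73/7}-O(\psi_0)$. The observed amplitude is $\psi_0=\frac23\sqrt{A_s}=3.06\times10^{-5}$, and with it the right side exceeds one at $x=34$. Linear theory thus fails within a factor of $60$ in expansion after horizon entry, provided the frozen stage lasts that long.

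A finite $Q$ does not remove the instability. The terms dropped from Eq.~(\ref{model}) have relative sizes $1/Q$, $x/Q$ and $x^2/Q$. All of them decrease with time, the slowest as $a^{-6/7}$. Eq.~(\ref{growth}) therefore applies to any mode for which $Q=Q_k\gg1$ at $x=1$, and it can be written as
\begin{equation}
|\delta|\simeq3|A|\,\psi_0\,(Q/Q_k)^{73/20}.
\end{equation}
Such a mode is nonlinear by the time $Q\approx2.4\times10^4\,Q_k$. For a fixed background history and large enough $Q$, this happens arbitrarily long before $a_c$. The homogeneous cold start then breaks down before it can act as EDE.

\subsection{Fluctuations with a relic bath}\label{relic}

Return to $c=3$ and the quadratic potential, now with $\Delta N_i>0$. The following argument uses only Eqs.~(\ref{pl}) and (\ref{range}). It covers the whole roll, including conversion near matter-radiation equality, and it allows arbitrary metric potentials. Their size is measured by
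\begin{equation}
\psi_m=\sup|\psi|,\qquad \Sigma=\int|(\psi+\chi)_N|\,dN,
\end{equation}
both taken over the past history of the mode.

Choose
\begin{equation}
E=\Pi^2+v^2+My^2,\qquad M=\frac{32+4\ell+2p}{p}\ge\frac{74}{9},
\end{equation}
and put $y=p\hat y$. Eq.~(\ref{pl}) gives the derivative of $1/p$, and also $(\ln(\ell/p))_N=p+\ell-4$. Substitution of Eqs.~(\ref{f1})--(\ref{f3}) then yields the identity
\begin{align}
\tfrac12E_N-\tfrac94pE&=p\,U-\tfrac{13}4pv^2+4\Pi(\psi+\chi)_N,\label{id}\\
U&=-\tfrac{25}4\Pi^2+(X\hat y+20\psi)\Pi-G\hat y^2-4(32+4\ell+2p)\psi\hat y,\nonumber
\end{align}
where
\begin{equation}
X=12+7\ell-\tfrac{15}2p,\qquad G=16(\epsilon-1)-4p+8\ell+2(p+\ell)^2 .
\end{equation}
Replacing $\epsilon$ by its lower limit $3/2$ can only increase $U$. After this replacement,
\begin{equation}
\Delta\equiv25G-X^2=56+80p-\tfrac{25}4p^2+32\ell+205p\ell+\ell^2,
\end{equation}
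which is positive for $0<p\le36/7$ and $\ell\ge0$. Maximising $U$ first over $\Pi$ and then over $\hat y$ gives
\begin{equation}\label{U}
U\le\Big[16+\frac{4(136+25p+6\ell)^2}{\Delta}\Big]\psi^2\le1340\,\psi^2 .
\end{equation}
The second inequality follows from
\begin{equation}
331\Delta-(136+25p+6\ell)^2=40+p\big(19680-\tfrac{10775}{4}p\big)+8960\ell+67555p\ell+295\ell^2,
\end{equation}
in which every term is non-negative in the same range.

Set $\hat E=E+596\,\psi_m^2$. Since $\frac94\cdot596>1340$, Eqs.~(\ref{id}) and (\ref{U}) imply
\begin{equation}\label{gron}
\big(\sqrt{\hat E}\big)_N\le\tfrac94p\sqrt{\hat E}+4|(\psi+\chi)_N| .
\end{equation}
Outside the horizon an adiabatic mode is a common time shift of all components \cite{weinberg}. In the radiation era this means $\delta=(p-4)\psi/2$, $y=-p\psi/2$ and $v=0$. With a relic bath $p\to0$ in the past, so initially $E=4\psi^2$ and $\hat E\le600\,\psi_m^2$. Because $p=(\ln Z)_N$ and $Z\ge1$, Eq.~(\ref{gron}) integrates to
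\begin{equation}
\sqrt{\hat E}\le Z^{9/4}\big(\sqrt{600}\,\psi_m+4\Sigma\big).
\end{equation}
Finally, the Cauchy-Schwarz inequality applied to $\delta=\Pi+3y-4\psi$ gives $\delta^2\le(1+\frac{81}{74}+\frac{16}{596})\hat E$. For every $k$ and throughout the roll, therefore,
\begin{equation}\label{bound}
\boxed{\ |\delta|\le(36\,\psi_m+6\,\Sigma)\,Z^{9/4},\qquad Z\le Z_f=\frac{\Delta N_f}{\Delta N_i}.\ }
\end{equation}
The factor $Z^{9/4}$ is the cube of the growth of the comoving entropy. The bound does not otherwise depend on $m$, $f$ or $a_c$. At finite $Q$, wavenumbers with $\kappa^2\gtrsim Q$ lie outside the limit (\ref{model}). For them the gradient term lowers the growth rate of the isobaric mode by $\kappa^2/Q$, as it does during inflation \cite{mg}.

The exponent $9/4$ is close to the best possible, and in the frozen stage the optimal one can be found. Take the background (\ref{frozen}) and the potentials (\ref{j}), and now choose $M=12+16/p$. The terms in $\Pi y$ cancel, and the coefficient of $My^2$ in $E_N/2$ is
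\begin{equation}
\frac{15p^2+82p-8}{12p+16}=\frac{73}{36}p+\frac{(\frac{36}7-p)(\frac{28}3p-\frac{14}9)}{12p+16}\le\frac{73}{36}p+\frac13p_N,
\end{equation}
where $p_N=\frac74p(\frac{36}7-p)\ge0$ was used. Consequently
\begin{equation}\label{Efro}
\big(\sqrt E\big)_N\le\Big(\frac{73}{36}p+\frac13p_N\Big)\sqrt E+\sqrt{592p^2+256p}\;|\psi|+8|\psi_N| .
\end{equation}
The term $p_N/3$ contributes at most a factor $e^{12/7}$. The integrals $\int\sqrt p\,Z^{-73/36}dN$ and $\int|j_N|\,dN$ are finite and independent of $k$. Hence $|\delta|\le C_2\psi_0Z^{73/36}$ with an absolute constant $C_2$.

For the converse, let $x_1$ be the value of $x$ at $a_1$, and fix a large number $B$. As $x_1\to0$, the mode is still outside the horizon at $a=Ba_1$. Its values of $(\delta,y,xv)$ there tend to the adiabatic ones, which agree with those of the cold start up to $O(B^{-9})$. At later times the coefficients of the two linear systems differ by $O((a_1/a)^9)$, whose integral over $N$ is also $O(B^{-9})$.

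The cold start propagator is bounded for $x\le1$ in these variables, since its exponents at the origin are the roots of $P$, which are negative. For $x\ge x'\ge1$ it is $O((x/x')^{73/7})$ in the norm $\sqrt E$. Gronwall's inequality then shows that the two values of $x^{-73/7}y/\psi_0$ differ by $O(B^{-9})+o(1)$, uniformly for $x\ge1$. Because $A\ne0$, one can fix $B$ and then $x_1$ so that $|y|\ge\frac12|A|\psi_0x^{73/7}$ at large $x$. Eq.~(\ref{iso}) holds as before, and $x^{73/7}\simeq x_1^{73/7}Z^{73/36}$. Thus there is an absolute constant $C_1>0$ such that, for large $Z$ in the frozen stage,
\begin{equation}\label{sharp}
\boxed{\ C_1\,Z^{73/36}\le\sup_k\frac{|\delta|}{\psi_0}\le C_2\,Z^{73/36}.\ }
\end{equation}

The background forgets the initial temperature of the bath, but the fluctuations do not. They also record how closely the dark sector has imitated vacuum energy. In the frozen stage $1+\omega\simeq4\rho/(3V)$ reaches its minimum near $a_1$ and afterwards grows as $Z^{2/9}$. By Eq.~(\ref{sharp}), the largest amplification scales as $[(1+\omega)/(1+\omega_{\min})]^{73/8}$.

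\subsection{Implications for the Hubble tension}\label{ht}

The acoustic angle is
\begin{equation}
\theta_*=\int_0^{a_*}\frac{c_s\,da}{a^2H}\Big/\int_{a_*}^1\frac{da}{a^2H},
\end{equation}
where $a_*$ is the epoch of last scattering. Compare MWI with the $Planck$ $\Lambda$CDM model, denoted by a bar, holding $\Omega_m$, $\Omega_bh^2$, $a_*$ and $\theta_*$ fixed. Write $H_0=\lambda\bar H_0$. Neglecting the share of radiation in the present energy budget,
\begin{equation}
q(a)\equiv\frac{H^2}{\lambda^2\bar H^2}=1-\frac{\lambda^2-1-F(a)}{\lambda^2}\,\bar\Omega_r(a),
\end{equation}
where the radiation fraction $\bar\Omega_r(a)$ is strictly decreasing.

Suppose that $\lambda^2>1+F(a_*)$. Since $F$ increases, $q(a)<q(a_*)<q(a')$ whenever $a<a_*<a'$. This makes $\theta_*>\bar\theta_*$, a contradiction. Therefore
\begin{equation}\label{H0}
\boxed{\ H_0\le67.36\,\sqrt{1+\frac{\Delta N_f}{7.447}}\ .\ }
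\end{equation}
For constant $F$ the same argument works in both directions and gives equality. This is the familiar rescaling degeneracy of extra radiation \cite{bs,crgk}.

MWI comes arbitrarily close to equality. In the radiation era, rescaling $m^2f^2$ and the initial $V$ moves $a_c$ without changing $\Delta N_i$ or $\Delta N_f$. By continuity in the initial $V$, any $\Delta N_f>\Delta N_i$ in the assumed range can be obtained. The period before conversion contributes a fraction $O(a_c/a_*)$ of the sound horizon, so Eq.~(\ref{H0}) is saturated up to that order. Conversion after nucleosynthesis allows $a_c/a_*$ as small as $10^{-4}$.

If the axion finishes rolling before nucleosynthesis, as in Ref.~\cite{source}, then $\Delta N_f$ is limited by the light element abundances. Even $\Delta N_f=0.3$ gives only $H_0\le68.7$. The value $H_0=71$ requires $\Delta N_f\ge0.82$, and $H_0=73$ requires $\Delta N_f\ge1.29$. Most of this energy must be released later.

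A release of this size includes a phase of negative pressure. To see this, suppose that $\omega\ge0$ at all times, so that $p\le\ell/3$ by Eq.~(\ref{eos}). At the maximum of $p$, Eq.~(\ref{pl}) gives $\ell+7p/4\le9$. Hence $p<2$ and $(\ln\ell)_N\ge3$ throughout. The period with $\ell\le8$ then contributes at most $8/9$ to $\ln Z_f=\int p\,dN$. For $\ell\ge8$ one has $(p/\ell)_N=(4-\ell-p)p/\ell\le-p/2$, so this period contributes at most $2/3$. It follows that
\begin{equation}\label{neg}
Z_f>e^{14/9}\approx4.74\quad\Longrightarrow\quad\omega_{\min}<0 .
\end{equation}

As an example, an $SU(2)$ bath that was in equilibrium with the Standard Model above the weak scale has $\Delta N_i\approx0.16$ \cite{blinov}. Take $\Delta N_f=1.31$, with conversion after nucleosynthesis and well before equality. Then $H_0\approx73.0$ and $Z_f\approx8.2$, so the pressure becomes negative by Eq.~(\ref{neg}). The total variation of $j$ is below $3/2$, so the potentials (\ref{j}) have $\psi_m=\psi_0$ and $\Sigma<3\psi_0$. With these values Eq.~(\ref{bound}) gives
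\begin{equation}\label{ex}
\frac{|\delta T|}{T}=\frac{|\delta|}{4}\le\frac{54}{4}\,\psi_0\,Z_f^{9/4}<0.05
\end{equation}
for each mode. The number in Eq.~(\ref{ex}) omits the effect of neutrinos and of the dark sector on $\psi_m$ and $\Sigma$, while Eq.~(\ref{bound}) holds for the true potentials. A cold start with the same $\Delta N_f$ has essentially the same $H_0$ at the background level, but its linear fluctuations are unbounded as $Q\to\infty$.

These conditions do not ensure agreement with the full CMB spectra. If conversion ends before the observed modes enter the horizon, those modes see only self-interacting dark radiation. For that model ACT DR6, combined with other data, gives $\Delta N_f<0.134$ at 95\% confidence \cite{act}. This limit excludes the earliest versions of the example, and reduces Eq.~(\ref{H0}) to a rise of $0.9\%$. It assumes a power law primordial spectrum, an assumption examined in Ref.~\cite{gns}. Later conversion requires a likelihood analysis based on Eqs.~(\ref{e1})--(\ref{e3}). The fit with constant friction \cite{bk2} cannot replace it, because it has no growing mode.

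\section{Conclusions}\label{conc}

The proposal that MWI acts as dynamical EDE has been examined at strong dissipation, with fluctuations and with the $T^3$ friction that defines the model. The outcome depends on the initial temperature of the bath, to which the background is insensitive.

Without a relic bath, ordinary adiabatic perturbations grow as $a^{73/7}$ with the amplitude (\ref{growth}). At sufficiently large $Q$ they become nonlinear before the EDE is important. A growing mode is excited for every friction law $T^c$ with $c>(\sqrt{105}-9)/3$. With a relic bath, the amplification is bounded by Eq.~(\ref{bound}) on all scales described by the strong dissipation limit, and Eq.~(\ref{sharp}) gives its exact scaling in the frozen stage.

A bath of thermal relic size is enough for MWI to pass through negative pressure and reach $H_0=73$ at fixed acoustic angle and matter fraction, with small temperature fluctuations. This requires $\Delta N_f\gtrsim1.3$, and it does not by itself resolve the Hubble tension. The fit to current CMB data for conversion near equality, and the nonlinear fate of the cold start, remain open.

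\end{document}
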